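\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,youngtab,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\S{\mathcal S}
\def\I{\mathcal I}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\des{des}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\hd{HD}
\newcommand\fl{\lfloor \frac{n}{2} \rfloor}
\newcommand\ce{\lceil \frac{n}{2} \rceil}

\begin{document}

\title{Hook decompositions from the cycle form of $321$-avoiding involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnabei, Bonetti, Elizalde and Silimbani proved that the $321$-avoiding involutions of length $n$ with a given descent set are in bijection with the partitions inside a $\fl\times\ce$ box having that set of diagonal hook lengths. We give a short, self-contained proof in which the partition is read from the standard cycle form of the involution. For each descent $i$, the letters $i$ and $i+1$ occupy one odd position $2a-1$ and one even position $2b$, and they contribute a hook of width $a$ and height $b$. No tableaux, lattice paths or parenthesis matching are needed, and the rule does not depend on $n$.
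\end{abstract}

\section{Introduction}

Simion and Schmidt~\cite{SS} showed that $\binom{n}{\lfloor n/2\rfloor}$ involutions of length $n$ avoid the pattern $321$. The same number counts the partitions inside a $\fl\times\ce$ box, and Barnabei, Bonetti, Elizalde and Silimbani~\cite{BBES} found a bijection between the two sets that turns descents into diagonal hook lengths. It follows that the major index on these involutions is generated by the central $q$-binomial coefficient. Their bijection has three stages. The Robinson--Schensted algorithm produces a ballot path, a matching of parentheses converts it into a path with prescribed endpoint, and the peaks of that path determine the hooks.

Other proofs have appeared since. Biagioli, Jouhet and Nadeau~\cite[Section~2.1]{BJN} replace the Robinson--Schensted algorithm with heaps, and Dahlberg~\cite{Dah} obtains the major index formula more quickly by using the core of a binary word. These bijections have a step in common with the original one. In effect, the fixed points are counted and split into a first and a second half, the two halves are encoded differently, and recovering them amounts to matching parentheses.

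The purpose of this note is to remove that step, together with the encoding by paths that precedes it. We write the involution in cycle form and record the position of each letter. The result is an arbitrary shuffle of $1\,3\,5\cdots$ with $2\,4\,6\cdots$, it has the same descents as the involution, and the two entries at each descent give the dimensions of a hook. Fixed points need no special encoding.

The ingredients have precedents. Baril, Burstein and Kirgizov~\cite[Theorem~4.1]{BBK} showed that Foata's fundamental transformation maps $321$-avoiding involutions onto the inverses of these shuffles, which they call faro permutations. This is the first assertion of Lemma~\ref{lem:cycles}, which we reprove in a few lines. The shuffle attached to an involution is also its unique atom in the sense of Hamaker, Marberg and Pawlowski~\cite{HMP}, who observe that descents of an atom are always descents of the involution. Lemma~\ref{lem:hooks} adapts to shuffles the idea behind the last stage of~\cite{BBES}. Finally, once translated into lattice paths, our bijection agrees with a map that Bressoud~\cite{Bre} used to study successive ranks. What appears to be new is the proof: hooks can be read directly from the descents of a shuffle, so that the cycle form is all that the theorem requires.

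Section~\ref{sec:shuffles} relates shuffles to partitions. Section~\ref{sec:involutions} relates them to involutions and completes the proof, without relying on any of the results cited above. Section~\ref{sec:consequences} deduces the major index formulas and a closed form for the bijection.

\section{Shuffles}\label{sec:shuffles}

We write a permutation $\sigma\in\S_n$ of $[n]=\{1,\dots,n\}$ as the word $\sigma(1)\cdots\sigma(n)$. Its \emph{descent set} is $\Des(\sigma)=\{i\in[n-1]:\sigma(i)>\sigma(i+1)\}$. For a partition $\lambda$, the notation $\lambda\subseteq B_n$ means that its Young diagram has at most $\fl$ rows and at most $\ce$ columns.

A Young diagram with $k$ cells on its main diagonal is the disjoint union of $k$ \emph{hooks}, each formed by a diagonal cell, the cells to its right and the cells below it. Number the hooks from the inside out, and let the $j$-th one have width $a_j$ and height $b_j$. The \emph{hook decomposition} of $\lambda$ is the set of their sizes,
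$$\hd(\lambda)=\{a_j+b_j-1:1\le j\le k\}.$$
Hooks fit together into a Young diagram exactly when their widths and their heights increase strictly from the inside out. Thus a partition $\lambda\subseteq B_n$ is the same thing as a pair of sequences
\begin{equation}\label{eq:frob}
1\le a_1<\dots<a_k\le\lceil n/2\rceil,\qquad 1\le b_1<\dots<b_k\le\lfloor n/2\rfloor,
\end{equation}
with $k\ge0$. Up to a shift by $1$, this is Frobenius notation.

Call $\sigma\in\S_n$ a \emph{shuffle} if its odd entries appear in increasing order and so do its even entries, and let $\Sh_n$ be the set of shuffles. A shuffle has no three entries in decreasing order, because two of them would have the same parity. Hence, if its descents are $i_1<\dots<i_k$, the \emph{descent pairs} $\{\sigma(i_j),\sigma(i_j+1)\}$ are disjoint. Each pair has one odd and one even element, so we can write
$$\{\sigma(i_j),\sigma(i_j+1)\}=\{2a_j-1,\,2b_j\}.$$
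Since the entries of each parity increase, these numbers satisfy~\eqref{eq:frob}. Let $\varphi(\sigma)\subseteq B_n$ be the partition that they define.

\begin{lemma}\label{lem:hooks}
The map $\varphi:\Sh_n\to\{\lambda\subseteq B_n\}$ is a bijection, and $\hd(\varphi(\sigma))=\Des(\sigma)$ for all $\sigma\in\Sh_n$.
\end{lemma}

\begin{proof}
The first $i_j+1$ entries of $\sigma$ are the odd numbers up to $2a_j-1$ and the even numbers up to $2b_j$. Therefore $i_j+1=a_j+b_j$, which gives $\hd(\varphi(\sigma))=\Des(\sigma)$.

Now take any sequences as in~\eqref{eq:frob}. Deleting the numbers $2a_j-1$ cuts the increasing list of odd elements of $[n]$ into segments $O_0,\dots,O_k$, possibly empty. Likewise, deleting the numbers $2b_j$ cuts the list of even elements into $E_0,\dots,E_k$. Let $u_j$ list $O_j\cup E_j$ in increasing order, and let $d_j$ list $\{2a_j-1,2b_j\}$ in decreasing order. A shuffle whose descent pairs are $d_1,\dots,d_k$ can only be
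\begin{equation}\label{eq:inverse}
u_0\,d_1\,u_1\cdots d_k\,u_k.
\end{equation}
This word is a shuffle by construction. It has a descent inside each $d_j$ and none inside any $u_j$. It has none between a $d_j$ and a neighboring entry, as that would put three entries in decreasing order. So every $\lambda\subseteq B_n$ has exactly one preimage.
\end{proof}

\section{$321$-avoiding involutions}\label{sec:involutions}

A permutation \emph{avoids $321$} if it has no decreasing subsequence of length three. Let $\I_n(321)$ be the set of $\pi\in\S_n$ that avoid $321$ and satisfy $\pi=\pi^{-1}$.

\subsection{The cycle form}

The \emph{standard cycle form} of $\pi\in\S_n$ starts each cycle with its largest element and lists the cycles, fixed points included, in increasing order of these elements. Erasing the parentheses gives a word $\hat\pi\in\S_n$. The cycles begin precisely at the left-to-right maxima of $\hat\pi$, so $\pi\mapsto\hat\pi$ is a bijection of $\S_n$. This is Foata's fundamental transformation (see~\cite[Proposition~1.3.1]{EC1}).

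Let $\theta(\pi)=\hat\pi^{-1}$, the permutation whose $i$-th entry is the position of $i$ in $\hat\pi$. Then $\theta$ is also a bijection of $\S_n$, and $\theta(\pi)$ is a shuffle if and only if
\begin{equation}\label{eq:two}
\hat\pi(t)<\hat\pi(t+2)\qquad\text{for }1\le t\le n-2.
\end{equation}

\begin{lemma}\label{lem:cycles}
The map $\theta$ restricts to a bijection $\I_n(321)\to\Sh_n$, and $\Des(\theta(\pi))=\Des(\pi)$ for all $\pi\in\I_n(321)$.
\end{lemma}

\begin{proof}
A cycle of length at least three violates~\eqref{eq:two} at its first letter, so we may assume that $\pi$ is an involution. Let $x_r\le y_r$ be the smallest and largest elements of its $r$-th cycle. Then $y_1<y_2<\cdots$, and $\pi$ exchanges $x_r$ and $y_r$. We claim that avoidance of $321$ and condition~\eqref{eq:two} are both equivalent to
\begin{equation}\label{eq:nonnest}
x_1<x_2<\cdots.
\end{equation}

If~\eqref{eq:nonnest} holds, then $\pi$ is covered by the two increasing subsequences $x_1x_2\cdots$ and $y_1y_2\cdots$, so it avoids $321$. If instead $x_{r+1}<x_r$ for some $r$, then the positions $x_{r+1}<x_r<y_{r+1}$ carry the values $y_{r+1}>y_r>x_{r+1}$.

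Next, $\hat\pi(t)<\hat\pi(t+2)$ is automatic when $\hat\pi(t+2)$ begins a cycle, and $x_r<x_{r+1}$ is automatic when $x_{r+1}=y_{r+1}$. The remaining inequalities in~\eqref{eq:two} and in~\eqref{eq:nonnest} are the same: they compare the first and last of three consecutive letters $x_r\,y_{r+1}\,x_{r+1}$ of $\hat\pi$. This proves the claim, and with it the first assertion.

Finally, let $\pi\in\I_n(321)$, and suppose that $i$ lies in the $r$-th cycle and $i+1$ in the $s$-th. Note that $i\in\Des(\theta(\pi))$ means that $i+1$ precedes $i$ in $\hat\pi$.
\begin{itemize}
\item If $i=y_r$, then $y_r<y_s$. So $r<s$, and $\pi(i)=x_r<x_s\le\pi(i+1)$.
\item If $i+1=x_s$, then $x_r<x_s$. So $r<s$, and $\pi(i)\le y_r<y_s=\pi(i+1)$.
\item Otherwise $i=x_r<y_r$ and $i+1=y_s>x_s$, so $\pi(i)=y_r>i\ge x_s=\pi(i+1)$. Also $y_s\le y_r$, so $s\le r$, and $i+1$ precedes $i$ because it begins its cycle.
\end{itemize}
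In the first two cases $i$ is a descent of neither $\pi$ nor $\theta(\pi)$, and in the third it is a descent of both.
\end{proof}

\subsection{Descent sets and hook decompositions}

We can now prove the main theorem of~\cite{BBES}.

\begin{theorem}[{\cite[Theorem~3.4]{BBES}}]\label{thm:main}
For every $S\subseteq[n-1]$, with $m$ the sum of its elements, the map $\Phi=\varphi\circ\theta$ gives a bijection
$$\{\pi\in\I_n(321):\Des(\pi)=S\}\longrightarrow\{\lambda\vdash m:\hd(\lambda)=S,\ \lambda\subseteq B_n\}.$$
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:hooks} and~\ref{lem:cycles} show that $\Phi$ is a bijection from $\I_n(321)$ to $\{\lambda\subseteq B_n\}$ with $\hd(\Phi(\pi))=\Des(\pi)$. The size of a partition is the sum of the sizes of its hooks.
\end{proof}

Figure~\ref{fig:example} gives an example. To recover $\pi$ from $\lambda$, write down the word~\eqref{eq:inverse}, take its inverse permutation, and open a cycle at each left-to-right maximum.

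\begin{figure}[htb]
$$\begin{array}{rcl}
\pi&=&2\,1\,3\,6\,8\,4\,9\,5\,7\;=\;(2\,1)(3)(6\,4)(8\,5)(9\,7)\\[4pt]
\theta(\pi)&=&\underline{2\,1}\;3\;5\;\underline{7\,4}\;\underline{9\,6}\;8\\[4pt]
(a_j,b_j)&=&(1,1),\ (4,2),\ (5,3)
\end{array}
\qquad\qquad
\vcenter{\hbox{\young(77777,75555,751)}}$$
\caption{An involution with descent set $\{1,5,7\}$, its shuffle with the descent pairs underlined, and the partition $\Phi(\pi)=(5,5,3)\subseteq B_9$. Each cell is labeled by the size of the hook containing it.}\label{fig:example}
\end{figure}

\section{Consequences}\label{sec:consequences}

\subsection{Major index}

Let $\des(\pi)$ and $\maj(\pi)$ be the number and the sum of the descents of $\pi$. As in~\cite{BBES}, Theorem~\ref{thm:main} expresses their distribution through $q$-binomial coefficients.

\begin{corollary}[{\cite[Theorem~3.3 and Corollary~3.6]{BBES}}]
For $n\ge1$ and $k\ge0$,
$$\sum_{\pi\in\I_n(321)}q^{\maj(\pi)}=\binom{n}{\fl}_q,\qquad
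\sum_{\substack{\pi\in\I_n(321)\\ \des(\pi)=k}}q^{\maj(\pi)}=q^{k^2}\binom{\ce}{k}_q\binom{\fl}{k}_q.$$
\end{corollary}

\begin{proof}
Under $\Phi$, the first sum becomes the generating polynomial of the partitions $\lambda\subseteq B_n$ by size, which is the stated $q$-binomial coefficient. The second becomes the sum of $q^{\sum_j(a_j+b_j-1)}$ over the sequences~\eqref{eq:frob}. The two sequences are chosen independently, and the $k$-subsets of $[N]$, weighted by their sums, are generated by $q^{k(k+1)/2}\binom{N}{k}_q$.
\end{proof}

\subsection{Independence of $n$}

Each hook of $\Phi(\pi)$ can also be computed from the one-line notation of $\pi$.

\begin{prop}\label{prop:formula}
Let $i$ be a descent of $\pi\in\I_n(321)$, and let $h=|\{t\le i:\pi(t)>i\}|$. The width $a$ and the height $b$ of the hook of size $i$ in $\Phi(\pi)$ are determined by
$$\{2a-1,\,2b\}=\{i+h,\ i+1-h\}.$$
\end{prop}

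\begin{proof}
Let $\sigma=\theta(\pi)$. In the notation of the proof of Lemma~\ref{lem:cycles}, we have $i=x_r$ and $i+1=y_s$. The number $h$ counts the cycles with $x_l\le i<y_l$, which are those with $s\le l\le r$. They all have length two, and together they form the segment of $\hat\pi$ that starts with $i+1$ and ends with $i$. Hence $\sigma(i)-\sigma(i+1)=2h-1$, while $\sigma(i)+\sigma(i+1)=2a-1+2b=2i+1$.
\end{proof}

In particular, appending fixed points to $\pi$ does not change $\Phi(\pi)$. The maps for different $n$ are therefore restrictions of a single bijection, from the $321$-avoiding involutions of the positive integers that move finitely many points to the set of all partitions. Under this bijection, $\Phi(\pi)\subseteq B_n$ if and only if $\pi$ fixes every integer greater than $n$. The bijection of~\cite{BBES} behaves differently: it sends $1243$ to $(2,1)$ and $12435$ to $(3)$, whereas $\Phi$ sends both to $(2,1)$.

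Proposition~\ref{prop:formula} also explains the link with Bressoud's work. Encode $\pi$ by the path whose $t$-th step is up, horizontal or down according as $\pi(t)$ is greater than, equal to or less than $t$. The peaks of this path are the points $(i,h)$ above. Up to the choice of rows versus columns, the proposition is then the rule by which Bressoud~\cite{Bre} turns peaks into Frobenius coordinates (see also~\cite[Section~4]{CM}).

\end{document}
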